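\documentclass[12pt]{amsart}
\usepackage{amscd, amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Localized free resolutions]{A short proof of Greene's theorem on localized free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s{H}$ be a pure contractive module over the polynomial ring in $d$ variables, and resolve it by vector-valued Drury--Arveson spaces. Evaluating the maps of the resolution at a point $\lambda$ of the unit ball gives a complex of Hilbert spaces. Greene proved that this complex has the same homology as the Koszul complex of the transform of $\s{H}$ by a M\"obius map taking $\lambda$ to $0$. We give a short, self-contained proof. Its only estimate is the convergence of one Neumann series, which, combined with Cartan's formula, contracts the augmented Koszul complex of a free module directly at $\lambda$. The proof uses no Fredholm theory, no commutative algebra, no uniqueness of dilations, and no action of the M\"obius group on the Drury--Arveson space.
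\end{abstract}

\maketitle

\section{Introduction}

Write $\s{A}_d$ for $\C[z_1,\ldots,z_d]$ and $B_d$ for the open unit ball of $\C^d$. Suppose that $z_1,\ldots,z_d$ act on a Hilbert space $\s{H}$ as commuting operators $T=(T_1,\ldots,T_d)$. One calls $\s{H}$ a {\it contractive $\s{A}_d$-module} when $\|\sum_j T_j\xi_j\|^2\leq\sum_j\|\xi_j\|^2$ for all $\xi_j\in\s{H}$. Taking $\xi_j=v_j\xi$, we see that
\begin{equation}\label{row}
\Big\|\sum_{j=1}^d v_jT_j\Big\|\leq|v|,\qquad v\in\C^d.
\end{equation}

The basic examples are the {\it free modules} $H_d^2\otimes\s{C}$, where $H_d^2$ is the Drury--Arveson space and $\s{C}$ is a Hilbert space of any dimension. Such a module consists of the holomorphic functions $f=\sum_\alpha z^\alpha f_\alpha$ from $B_d$ to $\s{C}$ with
\begin{equation}\label{norm}
\|f\|^2=\sum_\alpha\frac{\alpha!}{|\alpha|!}\,\|f_\alpha\|^2<\infty,
\end{equation}
and $z_j$ acts on it as the multiplication operator $S_j$. Quotients of free modules by closed submodules are called {\it pure}.

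A {\it free resolution} of $\s{H}$ is an exact sequence of bounded module homomorphisms
\begin{equation}\label{res}
\begin{CD}
\cdots @>\Phi_2>> \s{F}_1 @>\Phi_1>> \s{F}_0 @>\Phi_0>> \s{H} @>>> 0,
\end{CD}
\end{equation}
where $\s{F}_i=H_d^2\otimes\s{C}_i$. Every pure module has one in which the $\Phi_i$ are partial isometries (\cite{arvmvot}, \cite{greene}). For $i\geq1$, $\lambda\in B_d$ and $x\in\s{C}_i$, put $\Phi_i(\lambda)x=(\Phi_i(1\otimes x))(\lambda)$. Then
\begin{equation}\label{mult}
(\Phi_if)(\lambda)=\Phi_i(\lambda)f(\lambda),\qquad f\in\s{F}_i.
\end{equation}
This holds for polynomials by the module property, and for all $f$ by continuity. We thus obtain the {\it localized complex}
\begin{equation}\label{loc}
\begin{CD}
\cdots @>\Phi_3(\lambda)>> \s{C}_2 @>\Phi_2(\lambda)>> \s{C}_1 @>\Phi_1(\lambda)>> \s{C}_0 @>>> 0,
\end{CD}
\end{equation}
whose last map we denote by $\Phi_0(\lambda)$.

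The main theorem of Greene's paper (\cite[Theorem~4.3]{greene}) identifies the homology of \eqref{loc}, in each positive degree, with the Koszul homology of $\varphi(T)$, where $\varphi$ is any M\"obius transform of $B_d$ with $\varphi(\lambda)=0$. For later accounts of this result, see \cite{arvcover}, \cite{sarkar} and \cite{eschmeier}. Greene starts at the origin. There he computes the Koszul homology of $H_d^2$ from Arveson's theorem that the $d$-shift is Fredholm (\cite{arvdirac}), a closed range argument, and the exactness of the polynomial Koszul complex. Two diagram chases then give the theorem for $\lambda=0$. To reach other points, he proves that M\"obius transforms preserve contractivity and purity, uses minimal dilations to implement them by unitary operators on $H_d^2$, and conjugates the resolution by these unitaries.

Our proof stays at the point $\lambda$ throughout. Its analytic part is in Section~\ref{free}, where we show that the augmented Koszul complex of $S-\lambda$ on a free module is exact. That statement is known: it is essentially Greene's theorem for a free module, and the scalar case also appears in the work of Gleason, Richter and Sundberg (\cite{grs}). Our contribution is its proof, in which a preimage of each cycle is written down by a Neumann series. The use of Cartan's formula for the polynomial Koszul complex is classical (see \cite[\S5.1.2]{afw}), and in degree zero our formula is the familiar solution of Gleason's problem by backward shifts (cf.\ \cite{ak}). We are not aware of an earlier use of this argument in higher degrees at $\lambda\neq0$.

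The rest is linear algebra, for which we claim no novelty. In Section~\ref{mobius} a change of basis replaces $\varphi(T)$ by $T-\lambda$. The factorization of $\varphi$ behind it is standard, and is applied to row contractions in \cite[\S7]{wzzz}, for example. In Section~\ref{main} we compare the two edges of the double complex used by Greene, replacing his chases by a device of Bergman (\cite{bergman}). All three steps are proved in full. The only outside result they need, beyond textbook analysis, is the formula for the automorphisms of the ball.

\section{The Koszul complex of a free $\s{A}_d$-module}\label{free}

Let $e_1,\ldots,e_d$ be the standard basis of $\C^d$, let $\Lambda^k=\bigwedge^k\C^d$, and let $c_j$ denote left exterior multiplication by $e_j$. Recall that $c_j^*c_l+c_lc_j^*$ equals $1$ if $j=l$ and $0$ otherwise, and that $\sum_jc_jc_j^*=k$ on $\Lambda^k$. The {\it Koszul complex} (\cite{taylor}) of a commuting tuple $a=(a_1,\ldots,a_d)$ on $\s{H}$ consists of the spaces $\s{H}\otimes\Lambda^k$ with the differential $\sum_ja_j\otimes c_j^*$, that is,
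\begin{equation*}
\xi\otimes e_{i_1}\wedge\cdots\wedge e_{i_k}\mapsto
\sum_{m=1}^k(-1)^{m+1}a_{i_m}\xi\otimes e_{i_1}\wedge\cdots\wedge\widehat{e_{i_m}}\wedge\cdots\wedge e_{i_k}.
\end{equation*}
Homology always means kernel modulo image, with no closure taken.

Fix $\lambda\in B_d$. On any $\s{A}_d$-module, we write
\begin{equation*}
\delta=\sum_{j=1}^d(z_j-\lambda_j)\otimes c_j^*
\end{equation*}
for the Koszul differential of the translated tuple.

\begin{thm}\label{exact}
For every free module $\s{F}=H_d^2\otimes\s{C}$, the sequence
\begin{equation*}
\begin{CD}
\cdots @>\delta>> \s{F}\otimes\Lambda^2 @>\delta>> \s{F}\otimes\Lambda^1 @>\delta>> \s{F} @>{f\mapsto f(\lambda)}>> \s{C} @>>> 0
\end{CD}
\end{equation*}
is exact.
\end{thm}

\begin{proof}
Evaluation at $\lambda$ is onto and annihilates $\im\delta$. So let $k\geq0$ and $\omega\in\s{F}\otimes\Lambda^k$, and suppose that $\delta\omega=0$. If $k=0$, where this is automatic, suppose also that $\omega(\lambda)=0$. We must find $\eta\in\s{F}\otimes\Lambda^{k+1}$ with $\delta\eta=\omega$.

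Put $D_j=\partial/\partial z_j$, and let $D=\sum_jD_j\otimes c_j$ be the exterior derivative. Both $\delta$ and $D$ act on arbitrary holomorphic forms on $B_d$ with coefficients in $\s{C}$, and so does $L=\delta D+D\delta$. Since $\delta^2=0$, the operator $L$ commutes with $\delta$. The product rule and the relations among the $c_j$ give Cartan's formula
\begin{equation}\label{cartan}
L=p+\sum_{j=1}^d(z_j-\lambda_j)D_j\qquad\text{on $p$-forms}.
\end{equation}

We first solve $L\eta=D\omega$ in $\s{F}\otimes\Lambda^{k+1}$. Let $N=\sum_jz_jD_j$, which multiplies $z^\alpha$ by $|\alpha|$. By \eqref{norm}, $S_j^*$ kills the constants and sends $z^\alpha$ to $|\alpha|^{-1}D_jz^\alpha$ for $\alpha\neq0$. Hence $D_j=(N+1)S_j^*$ on $\s{F}$. Let $W$ be the bounded diagonal operator that multiplies $z^\alpha$ by $(|\alpha|+k+1)/(|\alpha|+1)$. Comparing Taylor coefficients, we have
\begin{align*}
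L&=(N+1)\Big(W-\sum_j\lambda_jS_j^*\Big)&&\text{on }\s{F}\otimes\Lambda^{k+1},\\
D&=(N+1)\sum_jS_j^*\otimes c_j&&\text{on }\s{F}\otimes\Lambda^{k}.
\end{align*}
Now $\|W^{-1}\|\leq1$, while $\|\sum_j\lambda_jS_j^*\|\leq|\lambda|<1$ by \eqref{row}. Therefore $W-\sum_j\lambda_jS_j^*$ is invertible by a Neumann series, and
\begin{equation}\label{eta}
\eta=\Big(W-\sum_j\lambda_jS_j^*\Big)^{-1}\Big(\sum_jS_j^*\otimes c_j\Big)\omega
\end{equation}
is an element of $\s{F}\otimes\Lambda^{k+1}$ with $L\eta=D\omega$.

Since $\delta\omega=0$, it follows that
\begin{equation*}
L\delta\eta=\delta L\eta=\delta D\omega=L\omega.
\end{equation*}
Expand the $k$-form $\omega-\delta\eta$ in powers of $z-\lambda$. By \eqref{cartan}, $L$ multiplies its term of degree $m$ by $k+m$. Thus every term is zero, except possibly when $k=m=0$, and in that case the term is $\omega(\lambda)=0$. So $\omega=\delta\eta$ near $\lambda$, and hence on all of $B_d$.
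\end{proof}

\section{The Koszul complex of a M\"obius transform}\label{mobius}

A {\it M\"obius transform} is a biholomorphic map $\varphi$ of $B_d$ onto itself. If $\varphi(\lambda)=0$, then by \cite[Theorem~2.2.5]{rudin} there is a unitary matrix $u$ such that
\begin{equation*}
\varphi(z)=u\,\frac{\lambda-Pz-s(1-P)z}{1-\langle z,\lambda\rangle},
\end{equation*}
where $P$ is the orthogonal projection onto $\C\lambda$ and $s=\sqrt{1-|\lambda|^2}$. Since $P\lambda=\lambda$, this says that
\begin{equation*}
\varphi(z)=\frac{A(z-\lambda)}{1-\langle z,\lambda\rangle}
\end{equation*}
for the invertible matrix $A=-u(P+s(1-P))$. On a contractive module, $R=(1-\sum_j\overline{\lambda_j}T_j)^{-1}$ exists by \eqref{row}, and it commutes with each $T_j$. The coordinates $\varphi^i$ of $\varphi$ can therefore be evaluated at $T$.

\begin{mydef}
The M\"obius transform $(\s{H})_\varphi$ of a contractive $\s{A}_d$-module $\s{H}$ is the same Hilbert space, with $z_i$ acting as
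\begin{equation*}
\varphi^i(T)=R\sum_{j=1}^dA_{ij}(T_j-\lambda_j).
\end{equation*}
Its Koszul complex is that of the tuple $\varphi(T)$, and we denote its differential by $\partial'$.
\end{mydef}

\begin{thm}\label{basis}
The Koszul complex of $(\s{H})_\varphi$ is isomorphic to the Koszul complex of $T-\lambda$.
\end{thm}

\begin{proof}
The vectors $b_i=\sum_jA_{ij}e_j$ form a basis of $\C^d$, so
\begin{equation*}
J(\xi\otimes e_{i_1}\wedge\cdots\wedge e_{i_k})=R^k\xi\otimes b_{i_1}\wedge\cdots\wedge b_{i_k}
\end{equation*}
defines an invertible operator on each $\s{H}\otimes\Lambda^k$. By multilinearity, $\delta$ sends the right side to
\begin{equation*}
\sum_{m=1}^k(-1)^{m+1}R^{k-1}\varphi^{i_m}(T)\xi\otimes b_{i_1}\wedge\cdots\wedge\widehat{b_{i_m}}\wedge\cdots\wedge b_{i_k}.
\end{equation*}
Hence $\delta J=J\partial'$.
\end{proof}

\section{The homology of a localized resolution}\label{main}

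We can now prove Greene's theorem. The argument includes degree zero, and does not require the maps of the resolution to be partial isometries.

\begin{thm}\label{greenethm}
Suppose that \eqref{res} is a free resolution of a pure contractive $\s{A}_d$-module $\s{H}$, and that $\varphi$ is a M\"obius transform with $\varphi(\lambda)=0$. Let $\partial'_n:\s{H}\otimes\Lambda^n\lra\s{H}\otimes\Lambda^{n-1}$ be the Koszul differentials of $(\s{H})_\varphi$. Then for every $n\geq0$,
\begin{equation*}
\frac{\ker\partial'_n}{\im\partial'_{n+1}}\cong\frac{\ker\Phi_n(\lambda)}{\im\Phi_{n+1}(\lambda)}.
\end{equation*}
\end{thm}

\begin{proof}
By Theorem~\ref{basis} we may replace $\partial'$ by $\delta$. Consider the diagram
\begin{equation*}
\begin{CD}
@. \vdots @. \vdots @. \vdots\\
@. @VVV @VVV @VVV\\
\cdots @>>> \s{F}_1\otimes\Lambda^1 @>\delta>> \s{F}_1 @>>> \s{C}_1\\
@. @V{\Phi_1\otimes1}VV @V{\Phi_1}VV @VV{\Phi_1(\lambda)}V\\
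\cdots @>>> \s{F}_0\otimes\Lambda^1 @>\delta>> \s{F}_0 @>>> \s{C}_0\\
@. @V{\Phi_0\otimes1}VV @V{\Phi_0}VV @VVV\\
\cdots @>>> \s{H}\otimes\Lambda^1 @>\delta>> \s{H} @>>> 0,
\end{CD}
\end{equation*}
in which $\s{F}_i\lra\s{C}_i$ is evaluation at $\lambda$. For $i,k\geq0$, label its entries
\begin{equation*}
X_{i,k}=\s{F}_i\otimes\Lambda^k,\qquad X_{-1,k}=\s{H}\otimes\Lambda^k,\qquad X_{i,-1}=\s{C}_i,
\end{equation*}
and let all other $X_{i,k}$ be zero. Write $\delta$ for every horizontal map and $\Phi$ for every vertical one. Then $\delta\Phi=\Phi\delta$, by the module property and \eqref{mult}. The rows with $i\geq0$ are exact by Theorem~\ref{exact}. The columns with $k\geq0$ are exact because they are finite direct sums of copies of \eqref{res}.

Following Bergman (\cite[\S\S1--2]{bergman}), form the two subquotients
\begin{equation*}
Y_{i,k}=\frac{\ker\delta\Phi}{\im\delta+\im\Phi},\qquad
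Z_{i,k}=\frac{\ker\delta\cap\ker\Phi}{\im\delta\Phi}
\end{equation*}
of $X_{i,k}$.

\begin{claim}\label{step}
For $i,k\geq0$, the maps $\delta$ and $\Phi$ induce isomorphisms $Y_{i,k}\cong Z_{i,k-1}$ and $Y_{i,k}\cong Z_{i-1,k}$, respectively.
\end{claim}

\begin{proof}
The map $\delta$ carries $\ker\delta\Phi$ into $\ker\delta\cap\ker\Phi$, and $\im\delta+\im\Phi$ into $\im\delta\Phi$, so it induces a map $Y_{i,k}\lra Z_{i,k-1}$. We use the exactness of the $i$th row twice. If $\delta y=0$ and $\Phi y=0$, then $y=\delta x$ for some $x$, and $\delta\Phi x=\Phi y=0$. Thus the induced map is onto. If $\delta x=\delta\Phi w$, then $x-\Phi w\in\ker\delta=\im\delta$. Thus it is one-to-one. For the second isomorphism, exchange $\delta$ and $\Phi$ and use the $k$th column.
\end{proof}

Applying Claim~\ref{step} along the diagonal $i+k=n$ gives
\begin{equation*}
Z_{-1,n}\cong Z_{0,n-1}\cong\cdots\cong Z_{n,-1}.
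\end{equation*}
On the bottom row $\Phi=0$, and $\im\delta\Phi=\im\delta$ because $\Phi_0$ is onto. So $Z_{-1,n}$ is the $n$th Koszul homology of $T-\lambda$. On the last column $\delta=0$, and $\im\Phi\delta=\im\Phi$ because evaluation is onto. So $Z_{n,-1}=\ker\Phi_n(\lambda)/\im\Phi_{n+1}(\lambda)$.
\end{proof}

The isomorphism can be read off from the proof. Let $h$ denote the bounded operator $\omega\mapsto\eta$ given in each degree by \eqref{eta}. Traversing the diagonal from $Z_{n,-1}$ to $Z_{-1,n}$ and then applying $J^{-1}$, we find that the class of $x\in\ker\Phi_n(\lambda)$ corresponds to the class of the $\partial'$-cycle
\begin{equation*}
J^{-1}\,\Phi_0\,h\,\Phi_1\,h\cdots h\,\Phi_n(1\otimes x)\in\s{H}\otimes\Lambda^n.
\end{equation*}

\end{document}
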